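\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\htt}{ht}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheoremstyle{head}{}{}{\bfseries}{}{}{}{.5em}{}
\theoremstyle{head}
\newtheorem{heading}[theorem]{}

\begin{document}

\noindent{\bf {\large Unimodular Lorentzian lattices and hyperbolic groups generated by involutions}}
\par
\vspace{.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\small Abstract: We prove that the automorphism group of every unimodular Lorentzian
lattice of signature $(n,1)$, $n\ge 2$, is generated by involutions. So real hyperbolic space of every
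dimension admits a discrete group of finite covolume generated by elements of finite order, although
reflection groups of finite covolume exist only in bounded dimension. We also show that for $n\ge3$
the spinor kernel of the lattice is generated by unipotent elements. Both results follow from the
connectedness of a graph of roots, which we prove by height reduction.\\
{\it keywords:} Lorentzian lattice, hyperbolic orbifold, involution, Eichler transformation, Kneser neighbor, Weyl vector.}

\section{Introduction}
Let $L$ be a unimodular lattice of signature $(n,1)$ with $n \ge 2$. Then $L$ is either the odd lattice
$I_{n,1}$ or, when $n \equiv 1 \bmod 8$, the even lattice $II_{n,1}$. Let $\Aut^+(L)$ be the group of
automorphisms of $L$ that preserve each half of the light cone, so that
$\Aut(L) = \lbrace \pm 1 \rbrace \times \Aut^+(L)$. It is a discrete group of isometries of real
hyperbolic space $\HH^n$, of finite covolume. In this paper we find generators for $\Aut^+(L)$ in all
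dimensions. We have two reasons for wanting them.
\vspace{.5cm}
\par
$(1)$ In low dimensions these are the standard examples of hyperbolic reflection groups. The group
$\Aut^+(I_{n,1})$ is generated by reflections for $n \le 17$ (Wall \cite{wall}, Vinberg \cite{vin72}),
and has a reflection subgroup of finite index for $n = 18, 19$ \cite{vk}. This cannot go on. Vinberg
\cite{vin84} proved that there are no arithmetic reflection groups of finite covolume for $n \ge 30$.
Without arithmeticity, Prokhorov \cite{prok} obtained the bound $n \le 995$, which Guo and Zheng
\cite{gz} recently lowered to $n \le 81$.
\par
One may ask whether the obstruction comes from reflections or merely from torsion:
\par
\textit{Are there discrete groups of finite covolume, in hyperbolic spaces of arbitrarily large dimension,
that are generated by elements of finite order?}
\par
This question is among the open problems in Belolipetsky's survey \cite{bel}; see also section 16 of
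\cite{dhil}. Some examples beyond the reflective range come from the Leech lattice. Borcherds \cite{bor}
used it to describe $\Aut(I_{n,1})$ for $n \le 23$. Conway \cite{con} showed that $\Aut^+(II_{25,1})$
is a split extension of its reflection group by the group of affine symmetries of the Leech lattice, so it
is generated by elements of finite order. We know of no earlier example with $n > 25$. We prove the
following (see \ref{involutions}).
\begin{theorem}
For every unimodular lattice $L$ of signature $(n,1)$, $n \ge 2$, the group $\Aut^+(L)$ is generated by
involutions. So in every dimension $n \ge 2$ there is a hyperbolic orbifold of finite volume whose underlying
space is simply connected.
\end{theorem}
\vspace{.2cm}
\par
$(2)$ The second reason is a comparison with groups of higher rank. For a unimodular lattice that contains two
orthogonal hyperbolic cells, generators of the automorphism group are classical. They are found using
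Eichler's unipotent transformations, which we call {\it translations}; see \cite{wall} and \cite{ghs}. Those
arguments need the second hyperbolic cell, and a Lorentzian lattice does not have one. Nevertheless we have the
following (see \ref{odd} and \ref{even}).
\begin{theorem}
Let $n \ge 3$. The translations generate a subgroup of index $4$ in $\Aut^+(I_{n,1})$ and a subgroup of
index $2$ in $\Aut^+(II_{n,1})$. In both cases this subgroup is the spinor kernel, and the whole group is
generated by translations and reflections.
\end{theorem}
A translation is a product of two involutions, so the first theorem follows from the second.
\par
The height reduction that we use in dimension six comes from Basak's study \cite{bas} of the complex Lorentzian Leech lattice, which builds on
\cite{con} and \cite{all}. There the roots are made into a graph, and connectedness of the graph gives
transitivity of the reflection group. Generation is proved by reducing the height of a root with respect to
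a Weyl vector, whose closest mirrors form a very symmetric diagram. Our roots are the vectors of norm $1$. We
join two of them if their mirrors meet in $\HH^n$ or at infinity. We discard the roots whose orthogonal
complement is even, and write $\Phi(M)$ for the resulting graph of a lattice $M$. The main work is to prove the
following (see \ref{connected}).
\begin{theorem}
Let $n \ge 6$ and let $M$ be an odd sublattice of index $1$ or $2$ in $I_{n,1}$. Then $\Phi(M)$ is nonempty
and connected.
\label{main}
\end{theorem}
For $n = 6$ we reduce heights as in \cite{bas}, with the 27 lines on a cubic surface in the role of the simple
roots. For larger $n$ we attach a height to a {\it pair} of roots, and lower it by keeping the two roots fixed and
replacing the lattice by one of its neighbors in the sense of Kneser \cite{kne}. At height zero the two roots
are joined by a path of length two. The path then has to be carried back to the original lattice. We do this by
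pushing it into the intersection of two neighboring lattices, which uses the theorem in dimension $n-1$. This
is why sublattices of index $2$ appear in the statement. Rerouting a path through the links of its unwanted
vertices is a familiar device in proofs of homological stability; see for example \cite{hv}.
\par
The results have limits. The groups are not cocompact, and the proof uses their cusps, so we say nothing about
the cocompact form of the question. We also do not obtain a presentation, or a good bound for the number of
involutions needed.
\par
Section two fixes notation and states the results that we quote. Section three treats dimension six. Section four
has two lemmas that produce roots in prescribed positions. Sections five and six carry out the induction on the
dimension. In section seven we deduce the theorems about generators. No computer calculation is used.

\section{Notations and basic definitions}
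\begin{heading}Notation\end{heading}
\begin{tabbing}
$\Aut^+(L)$ XX\= \kill
$\Aut^+(L)$ \> automorphisms of $L$ preserving each half of the light cone\\
$c(r)$ \> the component of $\Phi(M)$ attached to a root $r$ in section five\\
$D$ \> the 27 simple roots of $I_{6,1}$\\
$e_0,\dotsc,e_n$ \> an orthogonal basis of $I_{n,1}$ with $e_0^2=-1$ and $e_i^2 = 1$ for $i \ge 1$\\
$E(L)$ \> the group generated by the translations of $L$\\
$H$ \> the hyperbolic cell, with Gram matrix
$\bigl( \begin{smallmatrix} 0&1\\ 1&0 \end{smallmatrix} \bigr)$\\
$\kappa$ \> the Weyl vector of $I_{6,1}$\\
$L_v$ \> the sublattice $\lbrace x \in L : \ip{v}{x} \text{ is even} \rbrace$\\
$\phi_r$ \> the reflection in $r$\\
$\Phi(M)$ \> the graph of ordinary roots of $M$\\
$\rho$ \> a null vector\\
$T_{\rho,\lambda}$ \> a translation\\
$w$ \> a characteristic vector of $L$
\end{tabbing}

\begin{heading}Basic definitions about lattices\end{heading}
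A \textit{lattice} is a free $\ZZ$-module of finite rank with a nonsingular, integer valued, symmetric bilinear form
$\ip{\;}{\;}$. The \textit{norm} of $x$ is $x^2 = \ip{x}{x}$. A \textit{null} vector is a nonzero vector of norm $0$.
A lattice is \textit{even} if all its norms are even, and \textit{odd} otherwise. An odd unimodular lattice of
signature $(n,1)$, $n \ge 1$, is isometric to $I_{n,1}$. An even one is isometric to
$II_{n,1} = E_8^{(n-1)/8} \oplus H$ (see chapter V of \cite{ser}).
\par
Let $L$ be unimodular. Every primitive vector of $L$ has inner product $1$ with some vector of $L$. Congruences
between vectors of $L$ are taken modulo $2L$, and orthogonal complements are taken in $L$. The form induces a
nonsingular form on the $\FF_2$-vector space $L/2L$. So the sublattices of index at most $2$ are the lattices $L_v$.
There is also a \textit{characteristic vector} $w$, unique modulo $2L$, with $\ip{w}{x} \equiv x^2 \bmod 2$ for all
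$x \in L$. If $L$ is odd then $w \not\equiv 0$.

\begin{heading}The graph of roots\end{heading}
The \textit{reflection} in a vector $r$ of positive norm is $\phi_r(x) = x - 2r\ip{r}{x}/r^2$. It preserves any lattice
containing $r$ if $r^2$ is $1$ or $2$. By a \textit{root} we always mean a vector of norm $1$. If $r$ is a root of $L$,
then $L = \ZZ r \oplus r^{\bot}$ and $\phi_r$ acts trivially on $L/2L$.
\par
Two roots $a$ and $b$ are \textit{adjacent} if $\abs{\ip{a}{b}} \le 1$; in particular $a$ is adjacent to $\pm a$. They
are \textit{parallel} if $\ip{a}{b} = 1$. Distinct roots $a$ and $b$ are parallel exactly when
\begin{equation*}
b = a + m\rho, \qquad m \ge 1, \quad \rho \text{ a primitive null vector orthogonal to } a.
\end{equation*}
For roots $b$ and $r$ we have $\ip{b}{\phi_r(b)} = 1 - 2\ip{b}{r}^2$. Therefore
\begin{equation}
\text{if $b$ is adjacent to $r$, then $b$ is adjacent to $\phi_r(b)$.}
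\label{bounce}
\end{equation}
A root $r$ of a lattice $M$ is \textit{ordinary in} $M$ if $M$ contains a vector of odd norm orthogonal to $r$. Let
$\Phi(M)$ be the graph whose vertices are the ordinary roots of $M$ and whose edges join adjacent roots. If
$M' \subseteq M$, then $\Phi(M')$ is a subgraph of $\Phi(M)$.
\begin{lemma}
Let $L \cong I_{n,1}$ and $v \in L$. Then $L_v$ is odd if and only if $v \not\equiv w$. In that case, for a root $r$ of
$L$, the lattice $L_v \cap r^{\bot}$ is odd if and only if $r \not\equiv w$ and $r \not\equiv v + w$.
\label{parity}
\end{lemma}
\begin{proof}
The images of $L_v$ and $L_v \cap r^{\bot}$ in $L/2L$ are the orthogonal complements of $v$ and of
$\lbrace v, r \rbrace$. A sublattice is even if and only if its image is orthogonal to $w$. So the two lattices are even
exactly when $w$ lies in the span modulo $2$ of $v$, respectively of $v$ and $r$. Now use $w \not\equiv 0$.
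\end{proof}
When an odd sublattice $M = L_v$ has been fixed, we call a root $r$ of $L$ \textit{regular} if $r \not\equiv w$ and
$r \not\equiv v + w$. A regular root need not lie in $M$. By \ref{parity}, the vertices of $\Phi(M)$ are the regular
roots that do lie in $M$, and the vertices of $\Phi(L)$ are the roots $r \not\equiv w$.

\begin{heading}Translations\end{heading}
Let $L$ be unimodular of signature $(n,1)$, $n \ge 2$. Let $\rho \in L$ be null and let $\lambda \in \rho^{\bot}$ have even
norm. The \textit{translation}, or Eichler transformation,
\begin{equation*}
T_{\rho,\lambda}(x) = x + \ip{x}{\rho}\lambda - \ip{x}{\lambda}\rho - \tfrac{1}{2}\lambda^2 \ip{x}{\rho}\rho
\end{equation*}
is a unipotent element of $\Aut^+(L)$. It depends on $\lambda$ only modulo $\ZZ\rho$. Direct calculation gives
\begin{equation*}
T_{\rho,\lambda}T_{\rho,\mu} = T_{\rho,\lambda+\mu}, \qquad T_{k\rho,\lambda} = T_{\rho,k\lambda}, \qquad
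gT_{\rho,\lambda}g^{-1} = T_{g\rho,g\lambda} \quad (g \in \Aut(L)),
\end{equation*}
and
\begin{equation}
\phi_{\beta}\phi_{\beta+\rho} = T_{\rho,\beta} \qquad \text{if } \beta^2 = 2 \text{ and } \ip{\beta}{\rho} = 0.
\label{tworefl}
\end{equation}
The translations generate a normal subgroup $E(L)$ of $\Aut(L)$.
\par
The \textit{spinor norm} is the homomorphism from the orthogonal group of $L \otimes \QQ$ to $\QQ^*/\QQ^{*2}$ that takes
each reflection $\phi_r$ to $r^2$. The \textit{spinor kernel} of $L$ is the subgroup of $\Aut^+(L)$ on which both the
determinant and the spinor norm are trivial. It contains $E(L)$, because $T_{\rho,\lambda}$ is the square of the rational
isometry $T_{\rho,\lambda/2}$.

\begin{heading}Results quoted from the literature \label{quoted}\end{heading}
\begin{itemize}
\item (a) (Wall \cite{wall}, Vinberg \cite{vin72}.) The group $\Aut^+(I_{2,1})$ is generated by reflections. For
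$3 \le n \le 9$, the group $\Aut^+(I_{n,1})$ is generated by the signed permutations of $e_1, \dotsc, e_n$ and the
reflection in $\alpha = e_0 + e_1 + e_2 + e_3$.
\item (b) (Tartakowsky; see \cite{hkk}.) Let $K$ be a positive definite lattice of rank at least $5$. Every sufficiently
large integer that is the norm of a vector of $K \otimes \ZZ_p$ for all primes $p$ is the norm of a vector of $K$.
\item (c) (Armstrong \cite{arm}.) If $\Gamma$ is a discrete group of isometries of $\HH^n$, then the fundamental group of
the space $\HH^n/\Gamma$ is the quotient of $\Gamma$ by the subgroup generated by the elements that fix a point of $\HH^n$.
\end{itemize}

\section{The root diagram in dimension six}
\begin{heading}The diagram of 27 roots\end{heading}
In this section $L = I_{6,1}$. Let $D$ be the set of 27 roots
\begin{equation*}
-e_i, \qquad e_0 + e_i + e_j, \qquad 2e_0 + (e_1 + \dotsb + e_6) - e_i,
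\end{equation*}
where $i$ and $j$ are distinct elements of $\lbrace 1, \dotsc, 6 \rbrace$. We call them the \textit{simple roots}. They
correspond to the lines on a cubic surface. Their mirrors bound a well known right angled polytope (see \cite{hr}); we
include the short proof of the one fact about it that we need.
\par
The simple roots span $L$ and are pairwise incongruent. Two distinct simple roots have inner product $0$ or $-1$, so any two
are adjacent. Each has inner product $-1$ with some other simple root.
\par
The reflection in $\alpha = e_0 + e_1 + e_2 + e_3$ exchanges $-e_i$ with $e_0 + e_j + e_k$ for
$\lbrace i,j,k \rbrace = \lbrace 1,2,3 \rbrace$. It exchanges $e_0 + e_l + e_m$ with $\alpha + e_0 + e_l + e_m$ for
$4 \le l < m \le 6$, and fixes the other 15 simple roots. So the group $Q$ generated by $\phi_{\alpha}$ and the permutations
of $e_1, \dotsc, e_6$ permutes $D$. In particular $Q$ is finite.

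\begin{heading}Height of a root\end{heading}
The group $Q$ fixes the \textit{Weyl vector} $\kappa = 3e_0 + e_1 + \dotsb + e_6$, which has norm $-3$. We have
$\ip{\kappa}{s} = -1$ for all $s \in D$. The \textit{height} of a root $r$ is $\htt(r) = \abs{\ip{\kappa}{r}}$. It is an odd
integer, since $\kappa$ is a characteristic vector.
\begin{proposition}
The roots of height $1$ are the simple roots and their negatives. The height of any other root can be lowered by the
reflection in a simple root.
\label{reduction}
\end{proposition}
\begin{proof}
Let $r = r_0e_0 + \dotsb + r_6e_6$ be a root. We first show that $\ip{s}{r} > 0$ for some $s \in D$. Suppose not. Replacing
$r$ by an image under $Q$, we may assume that $r_0$ is as small as possible and that $r_1 \ge \dotsb \ge r_6$. Then
$r_6 \ge 0$, because $-e_6 \in D$. The coefficient of $e_0$ in $\phi_{\alpha}(r)$ is $r_0 - \ip{\alpha}{r}$. So
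$\ip{\alpha}{r} \le 0$, that is, $r_1 + r_2 + r_3 \le r_0$. Hence
\begin{equation*}
r_1^2 + \dotsb + r_6^2 \le r_1^2 + r_2^2 + 4r_3^2 \le (r_1 + r_2 + r_3)^2 \le r_0^2,
\end{equation*}
which contradicts $\ip{r}{r} = 1$.
\par
Now let $h = \htt(r)$. Choose the sign of $r$ so that $\ip{\kappa}{r} = -h$, and then choose $s \in D$ with $\ip{s}{r} > 0$.
Write $r = h\kappa/3 + r'$ and $s = \kappa/3 + s'$. The vectors $r'$ and $s'$ lie in the positive definite space orthogonal to
$\kappa$ and have norms $1 + h^2/3$ and $4/3$. By the Cauchy--Schwarz inequality,
\begin{equation*}
1 \le \ip{s}{r} \le -\frac{h}{3} + \frac{2}{3}\sqrt{3 + h^2}.
\end{equation*}
If $h = 1$, equality holds throughout, so $r = s$. If $h > 1$, the right side is less than $h$. Then
$\htt(\phi_s(r)) = \abs{2\ip{s}{r} - h} < h$.
\end{proof}
\begin{proposition}
Theorem \ref{main} holds for $n = 6$.
\label{base}
\end{proposition}
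\begin{proof}
Let $M = L_v$ with $v \not\equiv w$, and let $D_M$ be the set of simple roots in $\Phi(M)$. We check that $D_M$ is nonempty.
Since $D$ spans $L$ and $v \not\equiv w$, some $s \in D$ has $\ip{v}{s}$ even. No simple root is congruent to $w \equiv \kappa$.
So $s \in D_M$ unless $s \equiv v + w$. In the latter case take $s' \in D$ with $\ip{s}{s'} = -1$. Then $\ip{v}{s'}$ is even and
$s' \not\equiv s$, so $s' \in D_M$.
\par
The set $\pm D_M$ lies in a single component $C$ of $\Phi(M)$. The reflections in the simple roots act trivially on $L/2L$, so
they act on $\Phi(M)$. By \eqref{bounce} each of them preserves $C$. By \ref{reduction} a product of these reflections carries
any given vertex of $\Phi(M)$ into $\pm D$, and hence into $\pm D_M$. So $\Phi(M) = C$.
\end{proof}

\section{Preliminary results about the roots of L}
\begin{lemma}
Let $N \cong I_{m,1}$ with $m \ge 6$, and let $\rho \in N$ be a primitive null vector. Let $u \in N$ be such that $N_u$ is odd
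and $u \not\equiv \rho$. Then there is a root $b \in \Phi(N_u)$ with $\ip{b}{\rho} = 1$.
\label{heightone}
\end{lemma}
\begin{proof}
In this proof $w$ is a characteristic vector of $N$. Consider the affine subspace
\begin{equation*}
A = \lbrace z \in N/2N : \ip{z}{\rho} = 1, \; \ip{z}{w} = 1, \; \ip{z}{u} = 0 \rbrace .
\end{equation*}
These equations are consistent, because neither $\rho$ nor $w$ is congruent to $0$ or to $u$. So $A$ has dimension at least
$m - 2 \ge 4$. Its space of directions $A_0$ is the orthogonal complement of $\rho$, $w$ and $u$ in $N/2N$. The norm of a vector
modulo $4$ depends only on its class modulo $2N$. So $q(z) = (z^2 - 1)/2 \bmod 2$ is a well defined function on $A$. We claim that
$q$ vanishes on at least a quarter of $A$.
\par
If $\ip{u}{\rho}$ is even, then $\rho \in A_0$ and $q(z + \rho) = q(z) + 1$. So $q$ vanishes on half of $A$.
\par
If $\ip{u}{\rho}$ is odd, the orthogonal complement of $\rho$ and $u$ in $N/2N$ is nonsingular, of dimension $m - 1 \ge 5$. The
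space $A_0$ has codimension at most $1$ in it, so there are $x, y \in A_0$ with $\ip{x}{y} = 1$. These are distinct, since
$\ip{x}{x} = \ip{w}{x} = 0$. For all $z \in A$ we have
\begin{equation*}
q(z) + q(z + x) + q(z + y) + q(z + x + y) = \ip{x}{y} = 1.
\end{equation*}
So $q$ has a zero in every coset of the span of $x$ and $y$. This proves the claim.
\par
Thus $q$ has at least four zeros. Choose one different from $w$ and $u + w$, and lift it to $z \in N$ with $\ip{z}{\rho} = 1$. Then
$z^2 \equiv 1 \bmod 4$. The vector $b = z - \frac{1}{2}(z^2 - 1)\rho$ is a root with $\ip{b}{\rho} = 1$ and $b \equiv z$. It
belongs to $\Phi(N_u)$ by \ref{parity}.
\end{proof}
\begin{lemma}
Let $L \cong I_{n,1}$ with $n \ge 6$, and let $M = L_v$ be odd. Let $a$ and $a'$ be orthogonal roots of $L$, and let
$N = \lbrace a, a' \rbrace^{\bot}$.
\par
(a) If $N$ is even and $\rho \in N$ is a primitive null vector, then $a + \rho$ is a root orthogonal to $a'$, and
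$\lbrace a + \rho, a' \rbrace^{\bot}$ is odd.
\par
(b) If $a$ and $a'$ are regular, they are joined by a chain of regular roots in which consecutive roots are parallel.
\label{chain}
\end{lemma}
\begin{proof}
The lattice $N$ is unimodular of signature $(n-2,1)$.
\par
(a) Choose $y \in N$ with $\ip{y}{\rho} = 1$. Then $y - a$ has odd norm and is orthogonal to $a + \rho$ and $a'$.
\par
(b) Suppose first that $N$ is odd, and identify it with $I_{n-2,1}$. The vectors $e_0$ and $2e_0 + e_i + e_j + e_k$, for
$1 \le i < j < k \le 4$, are five incongruent vectors of norm $-1$. If $x$ is one of them, then $a + a' + x$ is a root parallel
to both $a$ and $a'$. At least three of these five roots are regular.
\par
If $N$ is even, it contains a hyperbolic cell, and hence two incongruent primitive null vectors $\rho$. By (a), both of the roots
$a + \rho$ are ordinary in $L$. At most one is congruent to $v + w$, so one of them is regular. It is parallel to $a$, and it can
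be joined to $a'$ by the first case.
\end{proof}

\section{Passing to a sublattice of index two}
Throughout this section $n \ge 7$, and {\it we assume that Theorem \ref{main} holds in dimension $n-1$}. We fix
$L \cong I_{n,1}$ and an odd sublattice $M = L_v$. We shall attach a component $c(r)$ of $\Phi(M)$ to each vertex $r$ of
$\Phi(L)$, and show that adjacent vertices get the same component.

\begin{heading}The component attached to a regular root\end{heading}
Let $r$ be a regular root. By \ref{parity} the lattice $M \cap r^{\bot}$ is odd. It has index at most $2$ in
$r^{\bot} \cong I_{n-1,1}$. By our assumption the graph $\Phi(M \cap r^{\bot})$ is nonempty and connected. Let $c(r)$ be the
component of $\Phi(M)$ that contains it. Clearly $c(-r) = c(r)$. If $r \in M$, then $r$ is adjacent to every vertex of
$\Phi(M \cap r^{\bot})$, so $c(r)$ is the component containing $r$.
\par
We have $M \cap r^{\bot} = N_u$, where $N = r^{\bot}$ and $u = v - \ip{v}{r}r$. So \ref{heightone} gives the following statement.
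\begin{equation}
\begin{gathered}
\text{If $\rho \in r^{\bot}$ is a primitive null vector, $v \not\equiv \rho$ and $v \not\equiv r + \rho$,}\\
\text{then there is a root $b \in \Phi(M \cap r^{\bot})$ with $\ip{b}{\rho} = 1$.}
\end{gathered}
\label{supply}
\end{equation}
\begin{lemma}
Let $a$ and $a' = a + \rho$ be regular roots, where $\rho \in a^{\bot}$ is a primitive null vector. Then $c(a) = c(a')$.
\label{onestep}
\end{lemma}
\begin{proof}
The statement is symmetric in $a$ and $a'$. If both lie in $M$, they are adjacent vertices of $\Phi(M)$ and we are done. Two
cases remain.\\
{\bf Case (I)}. $a \in M$ and $a' \notin M$. Then $\ip{v}{\rho}$ is odd. Both $\rho$ and $a' + \rho$ are orthogonal to $\rho$,
so neither is congruent to $v$. By \eqref{supply} there is a root $b \in \Phi(M \cap a'^{\bot})$ with $\ip{b}{\rho} = 1$. Then
$\ip{b}{a} = -1$, so $a$ and $b$ are adjacent in $\Phi(M)$. Since $a \in c(a)$ and $b \in c(a')$, we get $c(a) = c(a')$.\\
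{\bf Case (II)}. $a \notin M$ and $a' \notin M$. Then $v \not\equiv \rho$, because $\ip{v}{a}$ is odd. Since $a \not\equiv a'$, we
may assume by symmetry that $v \not\equiv a$, that is, $v \not\equiv a' + \rho$. Again \eqref{supply} gives
$b \in \Phi(M \cap a'^{\bot})$ with $\ip{b}{\rho} = 1$ and $\ip{b}{a} = -1$. The vector $\rho_1 = a + b$ is null and orthogonal to
$b$. It is primitive, since $\ip{\rho_1}{\rho} = 1$. Case (I), applied to $-b \in M$ and $a = -b + \rho_1$, shows that
$c(a) = c(b)$. As $b \in c(a')$, this component is $c(a')$.
\end{proof}
\begin{lemma}
If $a$ and $a'$ are adjacent regular roots, then $c(a) = c(a')$.
\label{regular}
\end{lemma}
\begin{proof}
By \ref{chain}(b) and $c(-a') = c(a')$, we may assume that $a$ and $a'$ are distinct and parallel. Write $a' = a + m\rho$, with
$\rho$ a primitive null vector. If $a + \rho$ is regular, then so are all the roots $a + j\rho$, and we apply \ref{onestep}
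repeatedly.
\par
Suppose that $a + \rho$ is not regular. Then $m$ is even. It is enough to prove $c(a) = c(a + 2\rho)$, since the argument can be
repeated with $a + 2\rho$ in place of $a$. This is clear if $a \in M$, so let $a \notin M$. Then $v \not\equiv \rho$. Also
$v \not\equiv a + \rho$, because $a + \rho$ is congruent to $w$ or to $v + w$, and $v$ is congruent to neither. By \eqref{supply}
there is a root $b \in \Phi(M \cap a^{\bot})$ with $\ip{b}{\rho} = 1$.
\par
The reflection $\phi_{a+\rho}$ preserves $M$ and takes $a$ to $-(a + 2\rho)$. So $\phi_{a+\rho}(b)$ lies in $c(a + 2\rho)$. Since
$\ip{b}{a + \rho} = 1$, it is adjacent to $b \in c(a)$ by \eqref{bounce}.
\end{proof}

\begin{heading}The remaining roots\end{heading}
Call a vertex $r$ of $\Phi(L)$ \textit{exceptional} if it is not regular, so that $r \equiv v + w$. A root orthogonal to $r$ is not
congruent to $r$. So every vertex of $\Phi(L)$ orthogonal to $r$ is regular. In particular this applies to the vertices of
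$\Phi(r^{\bot})$. Since $r^{\bot} \cong I_{n-1,1}$, the graph $\Phi(r^{\bot})$ is nonempty and connected. By \ref{regular} the function
$c$ is constant on it. Define $c(r)$ to be this constant value. Again $c(-r) = c(r)$.
\begin{lemma}
If $r$ is exceptional and $a \in \Phi(L)$ is adjacent to $r$, then $c(a) = c(r)$.
\label{exceptional}
\end{lemma}
\begin{proof}
Suppose first that $a$ is orthogonal to $r$, so that $a$ is regular. If $a \in \Phi(r^{\bot})$ there is nothing to prove. Otherwise
$\lbrace a, r \rbrace^{\bot}$ is even, and \ref{chain}(a) gives a vertex of $\Phi(r^{\bot})$ parallel to $a$. Now apply \ref{regular}.
\par
In the remaining case we may assume that $a = r + m\rho$, where $m \ge 1$ and $\rho \in r^{\bot}$ is a primitive null vector. Lemma
\ref{heightone}, with $N = r^{\bot}$ and $u = 0$, gives $b \in \Phi(r^{\bot})$ with $\ip{b}{\rho} = 1$. The root $b$ is regular and
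parallel to $r + \rho$, and $c(b) = c(r)$.
\par
If $m$ is odd, then $r + \rho \equiv a$. This class is different from those of $w$ and $r$, so $r + \rho$ and $a$ are regular. By
\ref{regular}, $c(a) = c(r + \rho) = c(b) = c(r)$.
\par
If $m$ is even, all the roots $r + 2j\rho$ are exceptional, and it suffices to prove $c(r) = c(r + 2\rho)$. The root
$\phi_{r+\rho}(b)$ is a vertex of $\Phi((r + 2\rho)^{\bot})$, so it is regular. It is adjacent to $b$ by \eqref{bounce}. Apply
\ref{regular} once more.
\end{proof}
\begin{proposition}
The graph $\Phi(M)$ is nonempty. If two of its vertices are joined by a path in $\Phi(L)$, then they are joined by a path in $\Phi(M)$.
\label{push}
\end{proposition}
\begin{proof}
Since $\Phi(L)$ is nonempty and $c$ is defined on it, $\Phi(M)$ is nonempty. By \ref{regular} and \ref{exceptional}, $c$ is constant
along paths in $\Phi(L)$. For $r \in \Phi(M)$ we know that $c(r)$ is the component containing $r$.
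\end{proof}

\section{The height of a pair of roots}
Let $L \cong I_{n,1}$ with $n \ge 7$. Let $a$ and $b$ be roots of $L$ whose inner product is even and nonzero. The vector
$b - \ip{a}{b}a$ has odd norm and is orthogonal to $a$, and similarly with $a$ and $b$ exchanged. So
\begin{equation}
\text{$a$ and $b$ are ordinary in every lattice that contains them both.}
\label{both}
\end{equation}
The span of $a$ and $b$ has signature $(1,1)$. So $K = \lbrace a, b \rbrace^{\bot}$ is positive definite of rank $n - 1 \ge 6$.
\begin{lemma}
The lattice $K$ contains a vector of norm $4^t$ for some $t \ge 0$.
\label{power}
\end{lemma}
\begin{proof}
Let $p$ be an odd prime. The lattice $K$ is primitive of corank one in the unimodular lattice $a^{\bot}$. So the form on $K/pK$ has rank
at least $n - 2 \ge 2$, and it represents every nonzero element of $\FF_p$. By Hensel's lemma $K \otimes \ZZ_p$ represents $4^t$ for all
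$t$. The space $K \otimes \QQ_2$ has dimension at least $4$, so it represents $1$ (see chapter IV of \cite{ser}). Hence
$K \otimes \ZZ_2$ represents $4^t$ for all large $t$. Now apply \ref{quoted}(b).
\end{proof}
We call the least such $t$ the \textit{height} of the pair $(a,b)$ in $L$.
\begin{proposition}
Let $n \ge 7$, and assume Theorem \ref{main} in dimension $n - 1$. Let $L \cong I_{n,1}$, and let $a$ and $b$ be roots of $L$ with
$\ip{a}{b}$ even and nonzero. Then $a$ and $b$ are joined by a path in $\Phi(L)$.
\label{descent}
\end{proposition}
\begin{proof}
We use induction on the height $t$, for all triples $(L, a, b)$ at once. If $t = 0$, there is a root orthogonal to both $a$ and $b$. It
is ordinary, since $a$ has odd norm, and it gives a path of length two.
\par
Let $t \ge 1$ and take $v \in K$ of norm $4^t$. By the minimality of $t$ we have $v \notin 2L$. So $M = L_v$ has index $2$ in $L$. It
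contains $a$, $b$ and $v$. Form the neighbor
\begin{equation*}
L' = M + \ZZ \, (v/2).
\end{equation*}
The vector $v/2$ has integral norm and integral inner products with $M$, and $M$ has index $2$ in $L'$. So $L'$ is a unimodular lattice.
It is odd because it contains $a$. Hence $L' \cong I_{n,1}$.
\par
The vector $v/2 \in L'$ is orthogonal to $a$ and $b$ and has norm $4^{t-1}$. So the pair $(a,b)$ has smaller height in $L'$. By
induction, $a$ and $b$ are joined by a path in $\Phi(L')$. Now $M$ is an odd sublattice of index $2$ in $L'$, and $a, b \in \Phi(M)$ by
\eqref{both}. Proposition \ref{push}, applied to $M \subseteq L'$, shows that $a$ and $b$ are joined by a path in $\Phi(M)$. As
$M \subseteq L$, this is also a path in $\Phi(L)$.
\end{proof}
\begin{theorem}
Let $n \ge 6$ and let $M$ be an odd sublattice of index at most $2$ in $L = I_{n,1}$. Then $\Phi(M)$ is nonempty and connected.
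\label{connected}
\end{theorem}
\begin{proof}
The case $n = 6$ is \ref{base}. Let $n \ge 7$ and assume the theorem in dimension $n - 1$. By \ref{push} it suffices to show that
$\Phi(L)$ is connected.
\par
Let $a, b \in \Phi(L)$. Since $a^{\bot} \cong I_{n-1,1}$, we can choose the basis $e_0, \dotsc, e_n$ so that $a = e_1$. The roots
$e_1, \dotsc, e_n$ and $e_0 + e_1 + e_2$ are ordinary, are adjacent to $a$, and span $L$. Since $b \not\equiv w$, one of them, say $a'$,
has even inner product with $b$. If $\ip{a'}{b} = 0$ then $a'$ is adjacent to $b$. Otherwise $a'$ is joined to $b$ by \ref{descent}.
\end{proof}

\section{Generators for the automorphism group of L}
\begin{proposition}
Let $L = I_{n,1}$ with $n \ge 6$. Then $E(L)$ acts transitively on the ordinary roots of $L$.
\label{transitive}
\end{proposition}
\begin{proof}
Let $a$ and $a + m\rho$ be ordinary roots, where $\rho \in a^{\bot}$ is a primitive null vector. We claim that there is a vector
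$\lambda \in \rho^{\bot}$ of even norm with $\ip{\lambda}{a} = -m$. Then $T_{\rho,\lambda}(a) = a + m\rho$.
\par
If $m$ is even, take $\lambda = -ma$. If $m$ is odd, neither $a$ nor $a + \rho$ is congruent to $w$. Also $a$ is not congruent to $0$ or
$\rho$, since it has odd norm. So $a$ is not in the span of $\rho$ and $w$ modulo $2$. Hence there is $\lambda \in L$ with
$\ip{\lambda}{\rho}$ and $\ip{\lambda}{w}$ even and $\ip{\lambda}{a}$ odd. Changing $\lambda$ by an element of $2L$, we arrange that
$\ip{\lambda}{\rho} = 0$. Changing it further by an even multiple of $a$, we arrange that $\ip{\lambda}{a} = -m$. This proves the claim.
\par
So parallel ordinary roots lie in the same orbit of $E(L)$. By \ref{chain}(b) with $v = 0$, so do orthogonal ordinary roots. So do $a$ and
$-a$, since both are orthogonal to any root of $a^{\bot}$. Therefore adjacent vertices of $\Phi(L)$ lie in the same orbit, and the
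proposition follows from \ref{connected}.
\end{proof}
\begin{theorem}
Let $L = I_{n,1}$ with $n \ge 3$. Then $\Aut^+(L)/E(L) \cong (\ZZ/2\ZZ)^2$, generated by the images of $\phi_{e_1}$ and
$\phi_{e_2 - e_3}$. The group $E(L)$ is the spinor kernel of $L$.
\label{odd}
\end{theorem}
\begin{proof}
The stabilizer of $e_n$ in $\Aut^+(I_{n,1})$ is $\Aut^+(I_{n-1,1})$, and $E(I_{n-1,1}) \subseteq E(I_{n,1})$. For $n \ge 6$, Proposition
\ref{transitive} gives $\Aut^+(I_{n,1}) = E(I_{n,1}) \cdot \Aut^+(I_{n-1,1})$. By induction,
\begin{equation*}
\Aut^+(L) = E(L) \cdot \Aut^+(I_{k,1}), \qquad k = \min(n, 5).
\end{equation*}
By \ref{quoted}(a), the quotient $\Aut^+(L)/E(L)$ is generated by $\phi_{e_1}$, $\phi_{\alpha}$ and the reflections $\phi_{e_i - e_j}$
with $1 \le i < j \le k$. Now
\begin{equation*}
\alpha = (e_2 + e_3) + (e_0 + e_1) = (e_1 + e_3) + (e_0 + e_2).
\end{equation*}
So by \eqref{tworefl} the reflections $\phi_{\alpha}$, $\phi_{e_2 + e_3}$ and $\phi_{e_1 + e_3}$ have the same image in the quotient.
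Conjugating the last two by signed permutations shows that all the $\phi_{e_i \pm e_j}$ have the same image. Hence the quotient is generated
by the commuting involutions $\phi_{e_1}$ and $\phi_{e_2 - e_3}$, and it has order at most $4$.
\par
These two reflections have determinant $-1$ and spinor norms $1$ and $2$. So the spinor kernel has index at least $4$. Since it contains
$E(L)$, the theorem follows.
\end{proof}
\begin{theorem}
Let $L = II_{n,1}$ with $n \ge 9$. Then $\Aut^+(L)$ is generated by $E(L)$ and one reflection. The group $E(L)$ has index $2$ and is the
spinor kernel of $L$.
\label{even}
\end{theorem}
\begin{proof}
Write $L = \Lambda \oplus H$, and let $\rho, \rho'$ be a basis of $H$ of null vectors with $\ip{\rho}{\rho'} = 1$. We first show that $E(L)$
carries any primitive null vector $v = \lambda + x\rho + y\rho'$, with $\lambda \in \Lambda$, to a vector congruent to $\rho'$.
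\par
Suppose that $y$ is even. Choose $\mu \in \Lambda$ such that $\ip{\lambda}{\mu} + x\mu^2/2$ is odd. If $x$ is even, this is possible because
$\lambda \notin 2\Lambda$. If $x$ is odd, it is possible because $\mu^2/2 \bmod 2$ is not an additive function of $\mu$. Applying
$T_{\rho',\mu}$ makes $y$ odd. Once $y$ is odd, applying $T_{\rho,\lambda}$ moves $\lambda$ into $2\Lambda$ without changing $y$. Then
$v^2 = 0$ forces $x$ to be even, so $v \equiv \rho'$.
\par
It follows that $\Aut^+(L) = E(L) \cdot S$, where $S$ is the stabilizer of $\rho'$ modulo $2L$. The group $S$ preserves the even lattice
$M = L_{\rho'}$. The nonzero classes of the dual of $M$ modulo $M$ are represented by $\rho$, $\rho'/2$ and $\rho + \rho'/2$. Only the last
has odd norm. So $S$ preserves
\begin{equation*}
J = M + \ZZ(\rho + \rho'/2).
\end{equation*}
This is an odd unimodular lattice, and $M$ is its sublattice of vectors of even norm. Identify $J$ with $I_{n,1}$.
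\par
A translation of $J$ is defined by two vectors of even norm. These lie in $M \subseteq L$, so $E(J) \subseteq E(L)$. The reflection
$\phi_{e_2 - e_3}$ preserves $L$, because $e_2 - e_3 \in M$. The reflection $\phi_{e_1}$ does not. Indeed $2e_1$ is a primitive vector of $L$,
and if $z \in L$ satisfies $\ip{z}{2e_1} = 1$, then $\phi_{e_1}(z) = z - e_1 \notin L$. By \ref{odd}, $S$ is therefore contained in the group
generated by $E(J)$ and $\phi_{e_2 - e_3}$. So $E(L)$ has index at most $2$ in $\Aut^+(L)$. The determinant shows that the spinor kernel has
index at least $2$.
\end{proof}
\begin{theorem}
Let $L$ be a unimodular lattice of signature $(n,1)$ with $n \ge 2$. Then $\Aut^+(L)$ is generated by involutions, and the space
$\HH^n/\Aut^+(L)$ is simply connected. If $n$ is odd, the same holds for the orientation preserving subgroup of $\Aut^+(L)$.
\label{involutions}
\end{theorem}
\begin{proof}
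Let $T = T_{\rho,\lambda}$ be a translation. We may take $\rho$ to be primitive. Choose $z \in L$ with $\ip{z}{\rho} = 1$. The lattice
$P = \ZZ\rho + \ZZ z$ is unimodular, so $L = P \oplus P^{\bot}$. Let $\iota \in \Aut^+(L)$ act as $1$ on $P$ and as $-1$ on $P^{\bot}$.
Changing $\lambda$ by a multiple of $\rho$, we may assume that $\lambda \in P^{\bot}$. Then $\iota T \iota = T_{\rho,-\lambda} = T^{-1}$. So
$T$ is the product of the involutions $\iota$ and $\iota T$.
\par
By \ref{odd} and \ref{even}, and by \ref{quoted}(a) when $n = 2$, it follows that $\Aut^+(L)$ is generated by involutions. If $n$ is odd,
then $\iota$ and $\iota T$ have determinant $(-1)^{n-1} = 1$. The orientation preserving subgroup is generated by $E(L)$ together with, when
$L$ is odd, the involution $\phi_{e_1}\phi_{e_2 - e_3}$. So it too is generated by involutions.
\par
An involution of $\HH^n$ has a fixed point, so the quotient spaces are simply connected by \ref{quoted}(c).
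\end{proof}

\end{document}
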